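\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T^2}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ls}{\lesssim}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Singular points of non-isothermal nematic liquid crystals in 2D]
{Finitely Many Singular Points and Quantized Heating for Non-isothermal Nematic Liquid Crystals in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global weak solutions of the non-isothermal nematic liquid crystal system on $\T$ whose singular set consists of finitely many points of space-time. The data have arbitrary finite energy, and the viscosity is any continuous function of the temperature with positive upper and lower bounds. At each singular point an integer multiple of $4\pi$ of elastic energy turns into a Dirac mass of heat. The total energy obeys a local conservation law through the singularities, and the entropy balance is an equality. If the viscosity is smooth and has a limit at infinite temperature, the solutions are smooth between the singular times. The main step is an a priori bound for the space-time integral of $|u||\nabla d|^2$. For constant viscosity it answers the periodic version of a question of Lin and Wang.
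\end{abstract}

\maketitle

\section{Introduction and main results}

In the simplified Ericksen--Leslie theory, a heat conducting nematic liquid crystal on $\T=\mathbb R^2/(2\pi\mathbb Z)^2$ is governed by
\begin{align}
&u_t+u\cdot\nabla u+\nabla p=\dv(S-\nabla d\odot\nabla d),\qquad \dv u=0,\label{eq:u}\\
&d_t+u\cdot\nabla d=\tau,\qquad |d|=1,\label{eq:d}\\
&\theta_t+\dv(u\theta)-\Delta\theta=\Gamma.\label{eq:th}
\end{align}
The unknowns are the velocity $u$, the pressure $p$, the director $d\in S^2$ and the temperature $\theta$. The matrix $\nabla d\odot\nabla d$ has entries $\partial_id\cdot\partial_jd$, and
\[
S=\mu(\theta)(\nabla u+\nabla u^T),\qquad \tau=\Delta d+|\nabla d|^2d,\qquad \Gamma=S:\nabla u+|\tau|^2 .
\]

Non-isothermal models in which the constraint $|d|=1$ is penalized were studied by Feireisl--Rocca--Schimperna \cite{FRS} and Feireisl--Fr\'emond--Rocca--Schimperna \cite{FFRS}. For the constrained isothermal problem in two dimensions, Lin--Lin--Wang \cite{LLW} and Hong \cite{Hong} adapted the method of Struwe \cite{St} and obtained global weak solutions with finitely many singular \emph{times}. Extensions are due to Hong--Xin \cite{HX} and Huang--Lin--Wang \cite{HLW}, uniqueness to Lin--Wang \cite{LW1}, and examples of finite time blow-up in planar domains to Lai--Lin--Wang--Wei--Zhou \cite{LLWWZ}. The work closest to this paper is that of Li--Xin \cite{LX}. They solved \eqref{eq:u}--\eqref{eq:th} on $\T$ with an entropy inequality and finitely many singular times, at each of which at least a small fixed amount of energy concentrates. See Du--Li--Wang \cite{DLW} for three dimensions.

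For the harmonic map flow one knows more: there are finitely many singular \emph{points} \cite{St}, and the energy lost at each of them is the energy of finitely many harmonic spheres \cite{Q,DT}. Lin and Wang asked whether the liquid crystal flow also has finitely many singularities \cite[the question after Theorem 2.7]{LW2}. We know of no earlier answer, even for constant viscosity. The obstacle is the transport term $u|\nabla d|^2$ in the energy flux. The energy law controls $|\nabla d|^2$ only in $L^1_x$, and it controls $u$ in $L^2_tH^1_x$, which misses $L^\infty_x$ by a logarithm. A very small bubble might therefore travel a fixed distance in an arbitrarily short time, and the concentration set might be a curve. We show that this does not happen.

We use the notation
\begin{gather*}
e=e(d)=\tfrac12|\nabla d|^2,\qquad m=\tfrac12|u|^2+e,\qquad \Phi=\nabla d\odot\nabla d-eI,\qquad P=p+e,\\
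F=u(m+P)-Su+\Phi u-\tau\cdot\nabla d,
\end{gather*}
where $(\tau\cdot\nabla d)_j=\tau\cdot\partial_jd$ and $P$ has mean zero. Thus $m$ is the mechanical energy density and $F$ is its flux. We write $L^2_\sigma$ for the divergence free fields in $L^2(\T)$, and $\|\cdot\|_p$ for the norm of $L^p(\T)$. As in \cite{LX}, we assume that
\begin{equation}\label{eq:mu}
\mu\text{ is continuous},\qquad 0<\underline\mu\le\mu\le\overline\mu<\infty .
\end{equation}

\begin{definition}\label{def:weak}
Let $\mathfrak q$ be a finite nonnegative measure on $\T\times(0,\infty)$. A triple $(u,d,\theta)$ is a weak solution with heat release $\mathfrak q$ if, on bounded time intervals,
\begin{gather*}
u\in L^\infty_tL^2_\sigma\cap L^2_tH^1,\qquad d\in L^\infty_tH^1(\T;S^2),\qquad \tau\in L^2_tL^2,\\
\theta\in L^\infty_tL^1\cap L^p_tW^{1,p}\quad(1<p<\tfrac43),
\end{gather*}
and if \eqref{eq:u}, \eqref{eq:d} and
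\[
\theta_t+\dv(u\theta)-\Delta\theta=\Gamma+\mathfrak q
\]
hold in the sense of distributions, together with the initial conditions.
\end{definition}

\begin{definition}
A pair $(u,d)$ is an $H^2$-flow on a time interval if, on compact subintervals,
\[
u\in C_tL^2_\sigma\cap L^2_tH^1,\qquad d\in C_tH^1(\T;S^2)\cap L^2_tH^2,
\]
and if \eqref{eq:u}--\eqref{eq:d} hold with $\mu(\theta)$ replaced by some measurable function of $(x,t)$ with values in $[\underline\mu,\overline\mu]$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:mu}. Let $u_0\in L^2_\sigma$, $d_0\in H^1(\T;S^2)$ and $\theta_0\in L^1(\T)$, with $\theta_0\ge\underline\theta>0$. Then there are a finite, possibly empty, set $\mathcal S=\{(x_j,t_j)\}\subset\T\times(0,\infty)$, positive integers $k_j$ with
\[
4\pi\sum_jk_j\le\frac12\int_{\T}(|u_0|^2+|\nabla d_0|^2)\,dx,
\]
and a global weak solution with $\theta\ge\underline\theta$ and heat release
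\[
\mathfrak q=4\pi\sum_jk_j\,\delta_{(x_j,t_j)},
\]
which has the following properties. Put $\mathcal O=(\T\times(0,\infty))\setminus\mathcal S$.

(i) The pair $(u,d)$ is an $H^2$-flow on every interval $[t',t'')$ with no $t_j$ in its interior, and $d\in C^{\beta,\beta/2}_{\rm loc}(\mathcal O)$ for every $\beta<1$. At a singular time $T$,
\[
m(t)\,dx\rightharpoonup m(T)\,dx+4\pi\sum_{j:\,t_j=T}k_j\delta_{x_j}\qquad\text{as }t\uparrow T .
\]

(ii) The flux $F$ is integrable on bounded time intervals, and
\[
\partial_t(m+\theta)+\dv(F+u\theta-\nabla\theta)=0\qquad\text{in }\mathcal D'(\T\times(0,\infty)).
\]
With $\theta(t)$ taken right continuous as a measure, $\int_{\T}(m+\theta)(t)$ is the same for all $t\ge0$.

(iii) For $H(s)=\log s$, and for $H(s)=s^\alpha$ with $0<\alpha<1$, the entropy equality
\begin{equation}\label{eq:ent}
\partial_tH(\theta)+\dv(uH(\theta))-\Delta H(\theta)=H'(\theta)\Gamma-H''(\theta)|\nabla\theta|^2
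\end{equation}
holds in $\mathcal D'(\T\times(0,\infty))$.

(iv) If $\mu(s)$ has a limit as $s\to\infty$, then $u$, $\nabla d$ and $\nabla\theta$ are locally H\"older continuous in $\mathcal O$. If moreover $\mu\in C^\infty$, the solution is $C^\infty$ at all positive times other than the $t_j$.
\end{theorem}

The description of the singularities comes from an a priori estimate which needs no regularity of the viscosity.

\begin{theorem}\label{thm:flux}
Let $(u,d)$ be an $H^2$-flow on $[0,T)$, $T<\infty$, with $\int m(0)\,dx\le E$. Then
\begin{equation}\label{eq:flux}
\int_0^T\!\!\int_{\T}|u|\,|\nabla d|^2\,dx\,dt\le C(E,\underline\mu,\overline\mu)\,(1+T).
\end{equation}
As $t\uparrow T$, the pair $(u,d)(t)$ has a weak limit $(u,d)(T)$ in $L^2\times H^1$, and
\begin{equation}\label{eq:atoms}
m(t)\,dx\rightharpoonup m(T)\,dx+4\pi\sum_jk_j\delta_{x_j}
\end{equation}
for finitely many points $x_j$ and positive integers $k_j$.
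\end{theorem}

\begin{remark}
(i) The hypotheses of Theorem \ref{thm:main}(i)--(iii) are those of \cite[Theorem 1.1]{LX}. Singular times are replaced by singular points, the lower bound on the concentrated energy by its quantization, and the entropy inequality by an equality. For constant $\mu$, Theorem \ref{thm:flux} answers the question of Lin and Wang on the torus.

(ii) The Dirac masses cannot be omitted. Conservation of the total energy and a sudden rise of the temperature are both asserted in \cite{LX}, where the heat equation is imposed with $\mathfrak q=0$. However, if $\mathfrak q=0$ then $\int\theta\,dx$ is continuous in time, while $\int m\,dx$ jumps at a singular time. The conservation law in Theorem \ref{thm:main}(ii) forces exactly our $\mathfrak q$. The same proof also gives a solution with $\mathfrak q=0$ that satisfies (i), (iii) and (iv); its total energy drops by $4\pi k_j$ at each singular point.
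\end{remark}

\begin{remark}
(i) Only the values of $\mu$ on $[\underline\theta,\infty)$ matter. Part (iv) covers every monotone law satisfying \eqref{eq:mu} there, for example the Arrhenius law. For constant $d$ it gives global smooth solutions of the planar Navier--Stokes--Fourier system with viscous heating and large data. Earlier regularity results for such fluids use structural conditions on the stress \cite{BKM,BMS} or a large initial temperature \cite{MS}. For the entropy equality in that setting see \cite{ABK}.

(ii) We do not prove uniqueness for nonconstant $\mu$, nor (iv) when $\mu$ has no limit at infinity. We do not treat boundaries, and we do not construct examples with $\mathcal S\neq\emptyset$.
\end{remark}

The idea behind \eqref{eq:flux} is as follows. The velocity fluctuations at scales between $e^{-2L}$ and $e^{-L}$ move a bubble with speed at most $L^{1/2}$ times the $L^2$ norm of $\nabla u$ near the bubble. We show that the time integral of this local norm is $O(L^{-1})$, apart from a small set of times, and then sum over $L=2^k$. The reason for the gain is that the energy of a very small cluster of bubbles is extremely close to a multiple of $4\pi$. The cluster therefore has almost no energy of its own to dissipate, and a Caccioppoli inequality holds as if it were absent. The quantization estimate that we need goes back to Topping \cite{Top} and Waldron \cite{Wal}, and Waldron \cite{Wal2} has used estimates of this kind at finite time singularities of the harmonic map flow. We include a short proof of it.

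Section \ref{sec:pre} collects estimates for maps into $S^2$ and the energy balance. Section \ref{sec:cacc} proves the Caccioppoli inequality, and Section \ref{sec:flux} iterates it to obtain \eqref{eq:flux}. Section \ref{sec:T} finishes the proof of Theorem \ref{thm:flux}. The global solution is constructed in Section \ref{sec:glob}, and its regularity is proved in Section \ref{sec:reg}.

\section{Preliminaries}\label{sec:pre}

The constants implied by $\ls$ may depend on the energy bound $E$, on $\underline\mu,\overline\mu$ and on fixed exponents. We put $A_s(x)=B_{2s}(x)\setminus B_s(x)$. We write $f^\ell$ for the convolution of $f$ with a standard even mollifier $k_\ell$ supported in $B_\ell$.

The first lemma is the usual small energy estimate, see \cite{St} and \cite[Lemma 2.1]{DT}. By covering, it applies to annuli as well. Its constants and those of the next lemma are absolute.

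\begin{lemma}\label{lem:eps}
There is $\ve_1>0$ such that, if $d\in H^2(B_{2s};S^2)$ and $\int_{B_{2s}}e\le\ve_1$, then
\[
\|\nabla^2d\|_{L^2(B_s)}\ls X,\qquad \|\nabla d\|_{L^4(B_s)}^2\ls\|\nabla d\|_{L^2(B_{2s})}X,
\]
where $X=\|\tau\|_{L^2(B_{2s})}+s^{-1}\|\nabla d\|_{L^2(B_{2s})}$.
\end{lemma}

The second is a form of the well known decay of energy along necks.

\begin{lemma}\label{lem:neck}
After decreasing $\ve_1$, the following holds with $\beta=9/10$. If $d\in H^2(B_R;S^2)$ and $\int_{B_R\setminus B_\rho}e\le\ve_1$, then for $\rho\le s\le R/2$
\[
\|\nabla d\|_{L^2(A_s)}\ls(\rho/s)^\beta+(s/R)^\beta+\big(s\|\tau\|_{L^2(B_R)}\big)^\beta .
\]
\end{lemma}

\begin{proof}
Put $X=\|\tau\|_{L^2(B_R)}$. Replacing $R$ by $\min(R,\ve_1^{1/2}/X)$, we may assume $RX\le\ve_1^{1/2}$. We may also assume $16\rho\le s\le R/16$, since the claim is trivial otherwise. Use the coordinates $(y,\vartheta)$, $|x|=e^y$, on the cylinder $2\rho<|x|<R/2$. In these coordinates $\Delta d=-|\nabla d|^2d+e^{2y}\tau$.

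Let $\bar d(y)$ be the mean over $\vartheta$ and let $w=d-\bar d$. Lemma \ref{lem:eps} gives $|w|\ls\ve_1^{1/2}$. The identity $\dv(d\times\nabla d)=d\times\tau$ on the whole ball gives $|\oint d\times d_y\,d\vartheta|\ls e^yX$. Since $d_y=(d\times d_y)\times(\bar d+w)$, it follows that
\begin{equation}\label{eq:rad}
|\bar d_y|^2\ls e^{2y}X^2+\ve_1\oint|\nabla d|^2\,d\vartheta .
\end{equation}

Let $\omega(y)$ be $e^{-\beta|y-\log s|}$ multiplied by a cut-off which equals one except within distance $\log2$ of the two ends. Test the equation with $\omega^2w$, which has mean zero on circles:
\[
\int|\nabla(\omega w)|^2-\int|\omega'|^2|w|^2\le\int\omega^2|w|\big(|\nabla d|^2+e^{2y}|\tau|\big).
\]
Away from the ends $|\omega'|\le\beta\omega$, and Wirtinger's inequality gives $\int\omega^2|w|^2\le\int|\nabla(\omega w)|^2$. The ends contribute $O(Y)$, where $Y=(\rho/s)^{2\beta}+(s/R)^{2\beta}$. Also
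\[
\int\omega^2e^{4y}|\tau|^2+X^2\int\omega^2e^{2y}\ls(s/R)^{2\beta}(RX)^2\ls Y.
\]
As $\beta<1$, these facts and \eqref{eq:rad} give $\int\omega^2|\nabla d|^2\ls Y+\ve_1^{1/2}\int\omega^2|\nabla d|^2$. The last term is absorbed.
\end{proof}

From now on $\ve_0=\ve_1/4$. The next estimate is a local form of Waldron's \L ojasiewicz inequality \cite[Theorem 1.1(a)]{Wal}. The proof below combines Topping's bound on the Hopf differential \cite{Top} with the idea of Allard's constancy lemma \cite{All}.

\begin{lemma}\label{lem:quant}
If $d\in H^2(B_{2s};S^2)$ and $\int_{B_{2s}}e\le E$, then
\[
\dist\Big(\int_{B_s}e\,dx,\ 4\pi\mathbb Z\Big)\ls s\|\tau\|_{L^2(B_{2s})}+\|\nabla d\|_{L^2(A_s)} .
\]
\end{lemma}

\begin{proof}
Scale to $s=1$ and call the right side $X$. Choose a ball $B=B_r$, $1<r<2$, with $\int_{\partial B}|\nabla d|^2\ls\|\nabla d\|^2_{L^2(A_1)}$. The function $\partial_zd\cdot\partial_zd$ has modulus comparable to $|\Phi|$, and its $\bar z$-derivative is $\frac12\tau\cdot\partial_zd$. The Cauchy--Pompeiu formula thus gives $\int_B|\Phi|\ls X$.

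Let $s_1,s_2$ be the singular values of $\nabla d$, and let $J=s_1s_2$. Since $|\Phi|$ is comparable to $|s_1^2-s_2^2|$,
\[
|e-J|+\Big|\sum_i\partial_id\otimes\partial_id-J\,\mathrm{Id}_{T_dS^2}\Big|\ls|\Phi| .
\]
By the area formula, $d$ pushes $J\,dx|_B$ forward to $\mathcal N\,d\mathcal H^2$, where $\mathcal N\in L^1(S^2)$ counts preimages and so has integer values. For $\phi\in C^\infty(S^2)$,
\[
\int_B\sum_i\nabla^2\phi(d)(\partial_id,\partial_id)=\int_{\partial B}\partial_rd\cdot\nabla\phi(d)-\int_B\tau\cdot\nabla\phi(d).
\]
Consequently $\Delta\mathcal N=\dv\dv Y_1+\dv Y_2$ on $S^2$, where $Y_1$ and $Y_2$ are measures of mass $\ls X$. The operators $\Delta^{-1}\dv\dv$ and $\Delta^{-1}\dv$ are of weak type $(1,1)$. Mollify by averaging over rotations and pass to the limit in $L^1$. With $\bar{\mathcal N}$ the mean of $\mathcal N$, we get
\[
\lambda\,\mathcal H^2\{|\mathcal N-\bar{\mathcal N}|>\lambda\}\ls X\qquad\text{for all }\lambda>0.
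\]
If $\lambda<\dist(\bar{\mathcal N},\mathbb Z)$, this set has full measure. Hence $\dist(\bar{\mathcal N},\mathbb Z)\ls X$. Finally, $4\pi\bar{\mathcal N}=\int_BJ=\int_{B_1}e+O(X)$.
\end{proof}

To \emph{remove the ball} $B_s(\xi)$ from $d$ means to form $\hat d=\bar d+(1-\eta)(d-\bar d)$. Here $\bar d$ is the mean of $d$ on $A_s(\xi)$, and $\eta$ is a standard cut-off equal to one on $B_s(\xi)$ and supported in $B_{2s}(\xi)$. With $a=\|\nabla d\|_{L^2(A_s(\xi))}$, Poincar\'e's inequality and Lemma \ref{lem:quant} give
\begin{equation}\label{eq:remove}
\begin{gathered}
\|\nabla\hat d\|_{L^2(B_{2s}(\xi))}\ls a,\qquad \|\Delta\hat d-(1-\eta)\Delta d\|_2\ls a/s,\\
\dist\Big(\int(e(d)-e(\hat d))\,dx,\ 4\pi\mathbb Z\Big)\ls s\|\tau\|_2+a .
\end{gathered}
\end{equation}

The following lemma finds a range of scales at which no concentration occurs. Fix an integer $n_0>2E/\ve_0$.

\begin{lemma}\label{lem:gap}
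Let $\lambda$ be a measure on $\T$ of mass at most $E$, and let $0<\rho_0<\dots<\rho_{n_0}\le1$ satisfy $\rho_{i+1}\ge20\rho_i$. There are $i<n_0$ and a set $Z$ of at most $E/\ve_0$ points with the following properties, where $\rho=\rho_i$ and $R=\rho_{i+1}/5$. The points of $Z$ are at least $4R$ apart, and
\begin{gather*}
\lambda(B_\rho(\xi))\ge3\ve_0,\qquad\lambda(B_R(\xi)\setminus B_\rho(\xi))\le\ve_0\qquad(\xi\in Z),\\
\lambda\Big(B_R(x)\setminus\bigcup_{\xi\in Z}B_\rho(\xi)\Big)\le4\ve_0\qquad(x\in\T).
\end{gather*}
\end{lemma}

\begin{proof}
Start with $Z=\emptyset$ and $i=0$. At step $i$, put $U_i=\bigcup_{\xi\in Z}B_{\rho_i}(\xi)$. If $\lambda(B_R(x)\setminus U_i)>\ve_0$ for some $x$, add $x$ to $Z$. Otherwise, if two points of $Z$ are less than $4R$ apart, delete one of them. If neither happens, stop. The sets $U_i$ increase, and an addition increases $\lambda(U_i)$ by at least $\ve_0$. There are no more deletions than additions, so we stop at some $i<n_0$. Each ball $B_R(x)$ then meets at most one $B_\rho(\xi)$. Finally discard the points with $\lambda(B_\rho(\xi))<3\ve_0$.
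\end{proof}

Now let $(u,d)$ be an $H^2$-flow with $\int m\,dx\le E$, and put
\[
G=|\nabla u|^2+|\tau|^2,\qquad D(t)=\int_{\T}G\,dx,\qquad W(t)=\int_{\T}|u|\,e\,dx .
\]
Equation \eqref{eq:u} reads
\[
u_t+u\cdot\nabla u+\nabla P=\dv(S-\Phi),\qquad P=\mathcal R(S-\Phi-u\otimes u),\qquad\mathcal R=\Delta^{-1}\dv\dv .
\]
On compact time intervals $u,\nabla d\in L^4$, $u_t\in L^2_tH^{-1}$ and $d_t,P\in L^2$. This justifies the identities
\begin{equation}\label{eq:bal}
e_t+\dv(ue-\tau\cdot\nabla d)=-|\tau|^2-\Phi:\nabla u,\qquad m_t+\dv F=-\Gamma .
\end{equation}
In particular $\int m\,dx$ is nonincreasing, and $\int D\,dt\ls1$.

The tensor $\Phi$ is symmetric and trace free, so $\dv\Phi=\tau\cdot\nabla d$ is a Cauchy--Riemann system with right side in $L^1$. Therefore
\begin{equation}\label{eq:hopf}
\|\Phi\|_p\ls(1+D)^{1/2}\qquad(1\le p<2).
\end{equation}
This structure also underlies the compactness theorems of \cite{Ko,DHW}. Since $\|u\|_3\ls(1+D)^{1/6}$ and $\|P\|_{3/2}\ls(1+D)^{1/2}$, we obtain $\|F\|_1\ls1+D+W$. Hence, for $t<t'$,
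\begin{equation}\label{eq:kant}
\Big|\int\varphi\,m(t')\,dx-\int\varphi\,m(t)\,dx\Big|\ls\|\varphi\|_{W^{1,\infty}}\int_t^{t'}(1+D+W).
\end{equation}

\section{The dissipation near a bubble}\label{sec:cacc}

In this section and the next, $(u,d)$ is an $H^2$-flow on $[a,b]$, with $b-a\le1$ and energy at most $E$. Let $L$ be large in terms of $E,\underline\mu,\overline\mu$, and set
\[
\Lambda=L^2,\qquad M=L^{1/2},\qquad N=400\cdot20^8,\qquad\rho_i=\exp\big(-L/(2N^i)\big)\quad(0\le i\le n_0).
\]
Fix $i<n_0$ and put
\[
\rho=\rho_i,\qquad R=\rho_{i+1}/5,\qquad r_n=R^{100\cdot20^n}\quad(0\le n\le8).
\]
Then $\rho\le r_8^2$, and all these radii lie between $e^{-CL}$ and $e^{-cL}$. The symbol $\delta_L$ stands for any quantity bounded by $Ce^{-cL}$. In particular it absorbs powers of $L$.

A time $t$ is \emph{good} if $u(t)\in H^1$, $d(t)\in H^2$, $D(t)\le\Lambda$, and
\[
\int_J(1+D+W)\le\Lambda|J|\qquad\text{for every interval }J\subset[a,b]\text{ containing }t .
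\]
We call $(x,t)$ a \emph{core point} if $t$ is good and
\[
\int_{B_\rho(x)}m(t)\ge3\ve_0,\qquad\int_{B_R(x)\setminus B_\rho(x)}m(t)\le\ve_0 .
\]

\begin{lemma}\label{lem:core}
There is a constant $C_1$ with the following property. Let $(x,t)$ be a core point, let $t'\in[a,b]$, and suppose that $s=C_1(\rho+\Lambda|t-t'|)\le R/4$. Then
\[
\int_{B_s(x)}m(t')\ge2\ve_0,\qquad\int_{B_{R/2}(x)\setminus B_s(x)}m(t')\le2\ve_0 .
\]
If $(x',t')$ is also a core point and $|x-x'|\le R/2$, then $|x-x'|\le2s$.
\end{lemma}

\begin{proof}
The two inequalities follow from \eqref{eq:kant} with cut-offs whose gradients are $O(1/s)$. For the last claim, the ball $B_s(x)\subset B_R(x')$ carries energy at least $2\ve_0$ at time $t'$, so it meets $B_\rho(x')$.
\end{proof}

Now let $r\in\{r_0,\dots,r_7\}$, $r'=r^{20}$ and $r^4\le\sigma\le r^2$. Note that
\[
R\ge\sigma^{1/200},\qquad r'\le\sigma^5,\qquad\rho\le r'^2.
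\]
Let $K\subset[a,b]$ be an interval with $|K|\le M\sigma^2$, and let $(x_K,t_K)$ be a core point with $t_K\in K$. Let $B$ be a ball containing $B_{r/2}(x_K)$. Define
\begin{gather*}
q(t)=\int_BG\,dx,\qquad P_1=\mathcal R(S1_B),\qquad A'_K=B_{4\sigma}(x_K)\setminus B_{\sigma/2}(x_K),\\
\mathcal A_K=\int_K\int_{A'_K}(G+|P_1|^2)\,dx\,dt .
\end{gather*}

\begin{proposition}\label{prop:cacc}
Let $t_1<t_2$ belong to $K$. For $l=1,2$, suppose that $u(t_l)\in H^1$, $d(t_l)\in H^2$ and $D(t_l)\le L^3$. Suppose also that there are core points $(x_l,t_l')$ with $t_l'\in K$, $|t_l-t_l'|\le r'^2$ and $|x_l-x_K|\le R/2$. Then
\[
\int_{t_1}^{t_2}\!\!\int_{B_\sigma(x_K)}G\ls\sigma^2q(t_1)+M\mathcal A_K+\mathcal A_K^{1/2}\Big(\int_Kq+|K|q(t_1)\Big)^{1/2}+\delta_L\sigma^2 .
\]
\end{proposition}

\begin{proof}
Balls and annuli are centred at $x_K$ unless another centre is shown. Write $A=A_\sigma$ and $A'=A'_K$. Since $t_K$ is good, $\int_K(1+D+W)\le L^3\sigma^2$. Thus an error $\delta_L(1+D)$ integrates over $K$ to $\delta_L\sigma^2$.

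\textbf{Step 1. The neck.} Let $\Sigma=B_{\sigma^{0.95}}\setminus B_{\sigma^{1.05}}$, and let $t\in K$ be such that $d(t)\in H^2$. We claim that
\begin{equation}\label{eq:Sigma}
\int_\Sigma m(t)\ls\sigma^{0.94},\qquad\|\nabla d(t)\|^2_{L^4(\Sigma)}\ls\sigma^{1/4}(1+D(t))^{1/2}.
\end{equation}
By Lemma \ref{lem:core}, Lemma \ref{lem:neck} applies at time $t$ with the radii $CL^3\sigma^2$ and $R/2$. For $\sigma^{1.05}\ls s\ls\sigma^{0.95}$ it gives
\begin{equation}\label{eq:a1}
\|\nabla d(t)\|_{L^2(A_s)}\ls\sigma^{0.85}(1+D(t))^{1/2}.
\end{equation}
At $t=t_K$, combine this with $\int_{B_s}|u|^2\ls s\|u\|_4^2$. The energy in any fixed enlargement of $\Sigma$ is then $O(\sigma^{0.94})$. By \eqref{eq:kant}, with a cut-off of gradient $O(\sigma^{-1.05})$, it grows by at most $CL^3\sigma^{0.95}$ during $K$. This proves the first claim, also on an enlargement of $\Sigma$.

In particular $\|\nabla d(t)\|_{L^2(A_s)}\ls\sigma^{0.47}$. Together with \eqref{eq:a1} and Lemma \ref{lem:eps}, this gives
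\[
\|\nabla d(t)\|^2_{L^4(A_s)}\ls(\sigma^{0.47+0.85-1.05}+\sigma^{0.47})(1+D)^{1/2}.
\]
Summing over $O(L)$ dyadic annuli proves the second claim.

\textbf{Step 2. The local energy identity.} Let $\chi=\zeta^2$, where $\zeta$ is a standard cut-off equal to one on $B_\sigma$ and supported in $B_{2\sigma}$. Put $c(t)=\int\chi u/\int\chi$ and $\tilde u=u-c$. Test the momentum equation with $\chi\tilde u$ and add the first identity of \eqref{eq:bal}. Since $\int\chi\tilde u=0$,
\begin{equation}\label{eq:loc}
\frac d{dt}\int\chi\Big(\frac{|\tilde u|^2}2+e\Big)+\int\chi\Gamma
=\int_A\nabla\chi\cdot\Big[u\Big(\frac{|\tilde u|^2}2+e\Big)+(PI-S+\Phi)\tilde u-\tau\cdot\nabla d\Big].
\end{equation}
The Poincar\'e and Sobolev inequalities give
\[
\|\tilde u\|_{L^2(B_{2\sigma})}\ls\sigma q^{1/2},\qquad\|\tilde u\|^2_{L^4(B_{2\sigma})}\ls\sigma D.
\]
By \eqref{eq:Sigma}, $\sigma|c|\ls\sigma^{0.05}\|u\|_2+\|u\|_{L^2(\Sigma)}=\delta_L$. Hence also $\|\tilde u\|_{L^2(A)}\le\delta_L$. We estimate the terms on the right of \eqref{eq:loc} in turn.

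The kinetic transport term is $\ls\|u\|_{L^2(A)}D\le\delta_LD$. By \eqref{eq:Sigma} and $\|u\|_{L^2(A)}\ls\sigma^{0.9}\|u\|_{20}$,
\begin{equation}\label{eq:ue}
\sigma^{-1}\int_A|u|\,|\nabla d|^2+\sigma^{-1}\int_A|\Phi|\,|\tilde u|\le\delta_L(1+D).
\end{equation}
For the convective pressure we use $\|\mathcal R(u\otimes u)\|_4\ls\|u\|_8^2\ls(1+D)^{3/4}$. The geometric mean of the two bounds for $\|\tilde u\|_{L^2(A)}$ is $\delta_L\sigma^{1/2}D^{1/4}$. Thus
\[
\sigma^{-1}\int_A|\mathcal R(u\otimes u)|\,|\tilde u|\ls\sigma^{-1/2}(1+D)^{3/4}\|\tilde u\|_{L^2(A)}\le\delta_L(1+D).
\]

The operator $\mathcal R$ is bounded on $L^2$, and its kernel is $O(|x-y|^{-2})$. Split $\Phi$ into its parts in $\Sigma$, inside $\Sigma$ and outside $\Sigma$. Use \eqref{eq:Sigma} for the first part, and \eqref{eq:hopf} with $2/p=1.02$ for the other two. This gives
\[
\|\mathcal R\Phi\|_{L^2(A)}\ls\big(\sigma^{1/4}+\sigma^{1.05\cdot0.98-1}+\sigma^{1-0.95\cdot1.02}\big)(1+D)^{1/2}\le\delta_L(1+D)^{1/2}.
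\]
Similarly $\|\mathcal R(S1_{B^c})\|_{L^2(A)}\ls(\sigma/r)D^{1/2}\le\delta_LD^{1/2}$. The terms containing $S$ and $P_1$ are $\ls(\|\nabla u\|_{L^2(A)}+\|P_1\|_{L^2(A)})q^{1/2}$. In the last term we write $\tau=d_t+u\cdot\nabla d$ and use \eqref{eq:ue} again.

On the left of \eqref{eq:loc} we use the identity
\[
\tfrac12\int\chi|\nabla u+\nabla u^T|^2=\int\chi|\nabla u|^2-\int\partial_j\chi\,\tilde u_k\,\partial_ku_j .
\]
Now integrate over $[t_1,t_2]$, and put $v=d-d(t_1)$. The kinetic energy at $t_1$ is $\ls\sigma^2q(t_1)$, and that at $t_2$ has a favourable sign. We arrive at
\begin{equation}\label{eq:I12}
\min(1,\underline\mu)\int_{t_1}^{t_2}\!\!\int\chi G\le I_1+I_2+C\Big(\sigma^2q(t_1)+\mathcal A_K^{1/2}\Big(\int_Kq\Big)^{1/2}\Big)+\delta_L\sigma^2,
\end{equation}
where
\begin{align*}
I_1&=-\int_{t_1}^{t_2}\!\!\int\partial_j\chi\,\partial_jv\cdot d_t,\\
I_2&=\int\chi\big(e(t_1)-e(t_2)\big)-\int\partial_j\chi\,\partial_jd(t_1)\cdot v(t_2).
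\end{align*}

\textbf{Step 3. The term $I_1$.} Put $\mathcal A=\mathcal A_K+\delta_L\sigma^2$. By \eqref{eq:Sigma}, $\|u\cdot\nabla d\|_{L^2(A')}\le\delta_L(1+D)^{1/2}$. Therefore
\begin{equation}\label{eq:v}
\int_K\|d_t\|^2_{L^2(A')}\ls\mathcal A,\qquad\sup_{t\in K}\|v(t)\|^2_{L^2(A')}\ls M\sigma^2\mathcal A .
\end{equation}
The interior estimate for the Laplacian and \eqref{eq:Sigma}, used at $t$ and at $t_1$, give
\begin{align*}
\sigma^{-1}\|\nabla v\|_{L^2(A)}&\ls\|\Delta v\|_{L^2(A')}+\sigma^{-2}\|v\|_{L^2(A')}\\
&\ls\|\tau\|_{L^2(A')}+q(t_1)^{1/2}+\delta_L(1+D)^{1/2}+\sigma^{-2}\|v\|_{L^2(A')}.
\end{align*}
Hence $|I_1|\ls M\mathcal A+\mathcal A^{1/2}(|K|q(t_1))^{1/2}$.

\textbf{Step 4. The term $I_2$.} Lemma \ref{lem:core} gives $|x_l-x_K|\ls L^3\sigma^2$. It also shows that Lemma \ref{lem:neck} applies at time $t_l$, with centre $x_l$ and radii $C\Lambda r'^2$ and $R/2$. Thus
\[
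\|\nabla d(t_l)\|_{L^2(A_s(x_l))}\ls s^{7/8}\qquad(r'\ls s\ls\sigma).
\]
By Lemma \ref{lem:eps} it follows that $\|\nabla d(t_l)\|_{L^4(B_{3\sigma}(x_l)\setminus B_{r'}(x_l))}\le\delta_L$.

Let $\hat d_l$ be $d(t_l)$ with the ball $B_{r'}(x_l)$ removed. Since $r'^{7/8}\le\sigma^4$, \eqref{eq:remove} provides integers $k_l$ such that
\[
\int\chi\,e(t_l)=4\pi k_l+\int\chi\,e(\hat d_l)+O(\sigma^4).
\]
Both $\int\chi e(\hat d_l)$ and $\int\chi|u(t_l)|^2$ are at most $\delta_L$. By \eqref{eq:kant}, $|\int\chi(m(t_1)-m(t_2))|\ls L^3\sigma$. Therefore $k_1=k_2$.

The function $w=\hat d_2-\hat d_1$ equals $v(t_2)$ on $A$. Expanding $e(\hat d_1+w)$ and integrating by parts, we see that the terms with $\nabla\chi$ cancel:
\[
I_2=\int\chi\,\Delta\hat d_1\cdot w-\frac12\int\chi|\nabla w|^2+O(\sigma^4).
\]
By \eqref{eq:remove}, $\Delta\hat d_1=g_1+g_2$ on $B_{2\sigma}$, where $g_2$ is supported in $A_{r'}(x_1)$ and
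\[
\|g_1\|_{L^2(B_{2\sigma})}\le q(t_1)^{1/2}+\delta_L,\qquad\|g_2\|_{4/3}\ls r'^{3/8}\le\sigma^{15/8}.
\]
The Poincar\'e and Sobolev inequalities for $\zeta w$ bound the first integral in $I_2$ by
\[
C\big(\sigma q(t_1)^{1/2}+\delta_L\sigma\big)\|\nabla(\zeta w)\|_2 .
\]
By \eqref{eq:v}, $\|\nabla(\zeta w)\|_2^2\ls\int\chi|\nabla w|^2+M\mathcal A$. Young's inequality now yields $I_2\le C(\sigma^2q(t_1)+M\mathcal A)$. Inserting the bounds for $I_1$ and $I_2$ in \eqref{eq:I12} proves the proposition.
\end{proof}

\section{The estimate of the energy flux}\label{sec:flux}

We keep the notation of Section \ref{sec:cacc}. The aim is the following proposition, from which \eqref{eq:flux} follows by subdividing $[0,T)$.

\begin{proposition}\label{prop:flux}
$\displaystyle\int_a^bW\,dt\ls1$.
\end{proposition}

A cylinder $Q=B_r(x_Q)\times I$ is \emph{admissible of radius $r$} if $I\subset[a,b]$ is a closed interval with $r^2/2\le|I|\le r^2$, and $(x_Q,t)$ is a core point for some $t\in I$. Its weight is
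\[
\omega(Q)=\Big(|I|\int_QG\Big)^{1/2}.
\]
If $r\le r_0$, Lemma \ref{lem:core} shows that any two core points in $Q$ satisfy
\begin{equation}\label{eq:lip}
|x-x'|\ls\rho+\Lambda|t-t'| .
\end{equation}

\begin{lemma}\label{lem:step}
Let $Q=B_r(x_Q)\times I$ be admissible, with $r\in\{r_0,\dots,r_7\}$. Its core points can be covered by admissible cylinders $Q'$ of radius $r'=r^{20}$, whose time intervals are non-overlapping subintervals of $I$, so that
\[
\sum\omega(Q')\ls L^{-1/8}\omega(Q)+\delta_L|I| .
\]
\end{lemma}

\begin{proof}
Define $q$ and $P_1$ with $B=B_r(x_Q)$. Call an interval \emph{occupied} if it contains the time of a core point of $Q$.

For each $\sigma=2^{-5j}\in[r^4,r^2]$, divide $I$ into intervals $K$ with lengths in $[M\sigma^2/2,M\sigma^2]$. For each occupied $K$ choose a core point $(x_K,t_K)\in Q$ with $t_K\in K$. By \eqref{eq:lip}, the sets $A'_K\times K$ lie in $Q$, and those belonging to different $\sigma$ are disjoint. There are at least $cL$ values of $\sigma$, and $\|P_1\|_2^2\ls q$. So we can fix $\sigma$ such that
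\begin{equation}\label{eq:pig}
\sum_K\mathcal A_K\ls L^{-1}\int_Iq .
\end{equation}

Divide each occupied $K$ into intervals $J$ with lengths in $[r'^2/2,r'^2]$. For each occupied $J$ choose a core point $(x_J,t_J)\in Q$ with $t_J\in J$, and put $Q_J=B_{r'}(x_J)\times J$. By \eqref{eq:lip}, these cylinders cover the core points of $Q$, and $B_{r'}(x_J)\subset B_\sigma(x_K)$.

Let $\eta=L^{-1/4}$, and let $T_K$ be the union of the occupied $J\subset K$. If $|T_K|\le4\eta|K|$, call all these $J$ \emph{exceptional}. Otherwise choose $t_1$ in the earliest part of $T_K$ of measure $\eta|K|$, and $t_2$ in the latest such part. By Chebyshev's inequality we can arrange that
\[
q(t_1)\le\frac3{\eta|K|}\int_Kq,\qquad D(t_1),\,D(t_2)\le\frac{3\Lambda}\eta\le L^3,
\]
and that $(u,d)(t_l)\in H^1\times H^2$. In this case call $J$ exceptional if $J\not\subset[t_1,t_2]$.

In either case the exceptional intervals in $K$ have total length at most $4\eta|K|$. By the Cauchy--Schwarz inequality,
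\[
\sum_{J\text{ exceptional}}\omega(Q_J)\ls\eta^{1/2}\omega(Q)=L^{-1/8}\omega(Q).
\]
For the other intervals we apply Proposition \ref{prop:cacc}, sum over $K$ and use \eqref{eq:pig}:
\[
\sum_{J\text{ not exceptional}}\int_{Q_J}G\ls\Big(\frac1{\eta M}+\frac ML+\frac1{(\eta L)^{1/2}}\Big)\int_Iq+\delta_L|I|\ls L^{-1/4}\int_QG+\delta_L|I| .
\]
Another use of the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:g}
There is a measurable $g_i\ge0$ on $[a,b]$ with $\int_a^bg_i\,dt\ls L^{-1}$ such that
\[
\|\nabla u(t)\|_{L^2(B_{3\rho}(x))}\le g_i(t)\qquad\text{for every core point }(x,t).
\]
\end{lemma}

\begin{proof}
If $b-a<r_0^2$, take $g_i=\|\nabla u\|_2$. Otherwise divide $[a,b]$ into intervals $I$ with lengths in $[r_0^2/2,r_0^2]$. For each $I$, take a maximal family of core points with times in $I$ whose positions $x_j$ are at least $r_0$ apart. By Lemma \ref{lem:core}, each of the disjoint balls $B_{r_0/2}(x_j)$ carries energy at least $2\ve_0$ throughout $I$. So there are at most $E/\ve_0$ of them. The admissible cylinders $B_{r_0}(x_j)\times I$ cover all core points, and the sum of their weights is $\ls1$.

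Apply Lemma \ref{lem:step} eight times. We obtain a cover of the core points by admissible cylinders $Q=B_{r_8}(x_Q)\times I_Q$ with $\sum\omega(Q)\ls L^{-1}$. By \eqref{eq:lip}, $B_{3\rho}(x)\subset B_{r_8}(x_Q)$ for each core point $(x,t)\in Q$. Thus we may take
\[
g_i(t)=\sum_Q1_{I_Q}(t)\,\|\nabla u(t)\|_{L^2(B_{r_8}(x_Q))}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
The number $\mathcal W=\int_a^bW$ is finite, because $u,\nabla d\in L^4$. Let $L$ run through the powers of two starting from a large $L_0=L_0(E,\underline\mu,\overline\mu)$. Put $\ell=e^{-L}$ and $w_L=u^{\ell^2}-u^\ell$. Then $u-\sum_Lw_L$ is a mollification of $u$ at a fixed scale, so it is $O(1)$. Moreover $\|w_L\|_2\ls\ell D^{1/2}$, and
\begin{equation}\label{eq:wL}
|w_L(x)|\ls\int_{B_\ell(x)}\frac{|\nabla u(y)|}{|x-y|+\ell^2}\,dy\ls L^{1/2}\|\nabla u\|_{L^2(B_\ell(x))}.
\end{equation}

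At a good time $t$, apply Lemma \ref{lem:gap} to $m(t)\,dx$ with the radii $\rho_i$. It gives an index $i$ and a set $Z$ such that $(\xi,t)$ is a core point, for this $i$, for every $\xi\in Z$. Note that $\rho\ge\ell^{1/2}$. On $U=\bigcup_{\xi\in Z}B_{2\rho}(\xi)$ we have $|w_L|\ls L^{1/2}g_i(t)$, by \eqref{eq:wL} and Lemma \ref{lem:g}. Outside $U$, Lemma \ref{lem:eps} on balls of radius $\rho/4$ gives $\|e\|_{L^2(U^c)}\ls D^{1/2}+\rho^{-1}$. Hence
\[
\int e|w_L|\,dx\ls L^{1/2}\sum_{i<n_0}g_i(t)+\ell^{1/2}(1+D(t)).
\]

At the remaining times, \eqref{eq:wL} gives $\int e|w_L|\ls L^{1/2}D^{1/2}$. By the Hardy--Littlewood maximal inequality these times have measure $\ls(1+\mathcal W)/L^2$. Altogether,
\[
\int_a^b\!\!\int e|w_L|\,dx\,dt\ls L^{-1/2}(1+\mathcal W)^{1/2}.
\]
Summing over $L$ gives $\mathcal W\ls(1+\mathcal W)^{1/2}$, and so $\mathcal W\ls1$.
\end{proof}

\section{The limit $t\to T$}\label{sec:T}

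With \eqref{eq:flux} in hand, we can identify the energy that concentrates at a singular time.

\begin{proof}[Proof of Theorem \ref{thm:flux}]
By the equations and \eqref{eq:hopf}, $u_t$ and $d_t$ belong to $L^2(0,T;W^{-1,3/2})$. So the weak limit $(u,d)(T)$ exists, and $|d(T)|=1$. By \eqref{eq:flux} and \eqref{eq:kant}, the measures $m(t)\,dx$ converge weakly as $t\uparrow T$. It therefore suffices to identify their limit along one sequence. Since $D$ is integrable, we can choose $t_n\uparrow T$ such that, with $\ell_n=(T-t_n)^{1/2}$,
\[
\ell_n\big(1+D(t_n)^{1/2}\big)\to0 .
\]

\textbf{Step 1. Scales above $\ell_n$.} We have $\partial_td^\ell+u^\ell\cdot\nabla d^\ell=\tau^\ell+f$, where $f$ is the usual commutator (compare \cite{CET}),
\[
f(x)=-\int k_\ell(x-y)\,\big(u(y)-u^\ell(x)\big)\cdot\nabla d(y)\,dy .
\]
Poincar\'e's inequality gives $|f(x)|\ls\ell^{-1}\|\nabla u\|_{L^2(B_\ell(x))}$, so $\|f\|_2\ls D^{1/2}$. Also $\|\Delta d^\ell\|_2\ls\ell^{-1}$ and $\|\nabla u^\ell\|_\infty\ls\ell^{-1}D^{1/2}$. Test this equation with $\Delta d^\ell$, and the mollified momentum equation with $u^\ell$. Using $\|\Phi\|_1\ls1$, we get
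\[
\Big|\frac d{dt}\|\nabla d^\ell\|_2^2\Big|+\Big|\frac d{dt}\|u^\ell\|_2^2\Big|\ls1+D+\ell^{-1}D^{1/2}.
\]
For $\ell=\ell_n$, the integral of the right side over $(t_n,T)$ tends to zero. Weak convergence and convergence of the norms now give
\[
d^{\ell_n}(t_n)\to d(T)\ \text{ in }H^1,\qquad u^{\ell_n}(t_n)\to u(T)\ \text{ in }L^2 .
\]
Since $\|u(t_n)-u^{\ell_n}(t_n)\|_2\ls\ell_nD(t_n)^{1/2}$, also $u(t_n)\to u(T)$ in $L^2$.

\textbf{Step 2. The bubbles.} Write $d_n=d(t_n)$. Choose radii $\rho_{n,0}<\dots<\rho_{n,n_0}$ such that
\[
\rho_{n,0}/\ell_n\to\infty,\qquad\rho_{n,i+1}/\rho_{n,i}\to\infty,\qquad\rho_{n,n_0}\big(1+D(t_n)^{1/2}\big)\to0 .
\]
Apply Lemma \ref{lem:gap} to $e(d_n)\,dx$, obtaining $\rho_n$, $R_n$ and $Z_n$, and put $s_n=(\rho_nR_n)^{1/2}$. By Lemma \ref{lem:neck}, $\|\nabla d_n\|_{L^2(A_{s_n}(\xi))}\to0$ uniformly for $\xi\in Z_n$.

Let $\hat d_n$ be $d_n$ with all the balls $B_{s_n}(\xi)$ removed. By \eqref{eq:remove} and Lemma \ref{lem:eps}, $\hat d_n\rightharpoonup d(T)$ in $H^1$, and
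\[
\ell_n\|\Delta\hat d_n\|_2\ls\ell_n\big(D(t_n)^{1/2}+s_n^{-1}\big)\to0 .
\]
The gradient $\nabla\hat d_n$ equals $\nabla d_n$ outside the balls $B_{2s_n}(\xi)$, and it tends to zero in $L^2$ on them. Since $\|d_n-d_n^{\ell_n}\|_2\ls\ell_n$,
\[
\|\nabla\hat d_n\|_2^2=\int\nabla\hat d_n:\nabla d_n+o(1)=\int\nabla\hat d_n:\nabla d_n^{\ell_n}+o(1)\longrightarrow\|\nabla d(T)\|_2^2 .
\]
Hence $\hat d_n\to d(T)$ in $H^1$. The difference $e(d_n)-e(\hat d_n)$ is supported in at most $E/\ve_0$ shrinking balls. By \eqref{eq:remove}, its mass in each of them is within $o(1)$ of a nonnegative multiple of $4\pi$. Passing to a subsequence along which the centres and the masses converge, we obtain \eqref{eq:atoms}.
\end{proof}

\section{The global existence}\label{sec:glob}

After a singular time the temperature is a measure, so we first record the linear theory that we need. The arguments are the usual ones for measure data and renormalized solutions \cite{BG,BM}.

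For $z=(x,t)$ put $|z|=|x|+|t|^{1/2}$. Let $k$ be a kernel with $|k(z)|\ls|z|^{-3}$, such as the gradient of the heat kernel for $t\le1$. The inequalities of H\"older and Hardy--Littlewood--Sobolev give
\begin{equation}\label{eq:hls}
\|k*(gX)\|_{L^p_{x,t}}\le C_p\|g\|_{L^4_{x,t}}\|X\|_{L^p_{x,t}}\qquad(\tfrac43<p<\infty).
\end{equation}

\begin{lemma}\label{lem:heat}
Let $u\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1)$, and let $\theta_0$ and $f$ be finite nonnegative measures. The problem
\[
\theta_t+\dv(u\theta)-\Delta\theta=f,\qquad\theta(0)=\theta_0,
\]
has exactly one distributional solution in $L^{3/2}_{x,t}$. It is nonnegative. Its norms in $L^\infty_tL^1$, in $L^p_tW^{1,p}$ $(p<\frac43)$ and in $L^p_{x,t}$ $(p<2)$ are bounded in terms of $T$ and the mass of the data. It is the $L^1$ limit of the energy solutions with bounded nonnegative data converging weakly to $(\theta_0,f)$.

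If $\theta_0$ and $f$ are integrable functions, then $\theta\in C([0,T];L^1)$. If also $\theta_0\ge\underline\theta$, then \eqref{eq:ent} holds with $f$ in place of $\Gamma$.
\end{lemma}

\begin{proof}
Uniqueness follows from Duhamel's formula and \eqref{eq:hls} with $p=3/2$, on time intervals where $\|u\|_{L^4}$ is small. For bounded data there is a bounded energy solution. The drift disappears when we test with a function of $\theta$. So the bounds of \cite{BG} hold (see also \cite[Section 4]{LX}), and the Aubin--Lions lemma gives the solution for measure data.

For integrable data, let $\theta_n$ have the data $\min(\theta_0,n)$ and $\min(f,n)$. For $l\le n$, the function $v=\theta_n-\theta_l$ is nonnegative and has data of mass at most $\ve_l$, where $\ve_l\to0$. Testing with $1$ and with $\min(v,k)$ gives
\[
\sup_t\|v\|_1\le\ve_l,\qquad\iint_{\{v\le k\}}|\nabla v|^2\le k\ve_l .
\]
Hence $\theta_n\to\theta$ in $C_tL^1$, and $\nabla\theta_n\to\nabla\theta$ in measure. On $\{\theta_n\le k\}$ we have $v\le k$, so the functions $|\nabla\theta_n|^21_{\{\theta_n\le k\}}$ are equi-integrable. Their integrals are $O(k)$. A dyadic sum then shows that
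\[
\iint_{\{\theta_n>k\}}|H''(\theta_n)|\,|\nabla\theta_n|^2\ls k^{\alpha-1},
\]
with $\alpha=0$ for the logarithm. By Vitali's theorem we may pass to the limit in the identity \eqref{eq:ent} for $\theta_n$.
\end{proof}

We use the local existence theorem of Li and Xin \cite[Proposition 6.1]{LX}, in the following form.

\begin{proposition}\label{prop:loc}
Assume \eqref{eq:mu}. For each $E$ there are $\ve_*,c_*>0$ with the following property. Let the data be as in Theorem \ref{thm:main}, with
\[
\int m(0)\le E,\qquad\sup_x\int_{B_{2R}(x)}m(0)\le\ve_*\quad\text{for some }R\le1 .
\]
Then there is a weak solution on $[0,c_*R^3]$ with $\mathfrak q=0$ and $\theta\ge\underline\theta$, for which $\iint|\Delta d|^2$ is bounded in terms of $E$ and $\int\theta_0$.
\end{proposition}

The equations show that this solution is an $H^2$-flow.

\begin{lemma}\label{lem:meas}
Proposition \ref{prop:loc} remains true if $\theta_0\ge\underline\theta\,dx$ is a finite measure.
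\end{lemma}

\begin{proof}
Mollify $\theta_0$. The resulting solutions $(u_n,d_n,\theta_n)$ exist on a common interval, with uniform bounds. By the Aubin--Lions lemma, along a subsequence, $(u_n,\nabla d_n)$ converges in $L^2_{x,t}$, and $\theta_n$ converges almost everywhere and in $L^p_{x,t}$ for $p<2$. The limit $(u,d)$ is an $H^2$-flow with viscosity $\mu(\theta)$, so it satisfies the energy equality.

For almost every $t$ we have $\int m_n(t)\to\int m(t)$, and hence $\int_0^t\!\int\Gamma_n\to\int_0^t\!\int\Gamma$. The weak $L^2$ convergence of $\mu(\theta_n)^{1/2}(\nabla u_n+\nabla u_n^T)$ and of $\tau_n$ is therefore strong on $(0,t)$. Thus $\Gamma_n\to\Gamma$ in $L^1$ there, and the heat equation passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for the regularity statements]
\mbox{}

\textbf{Step 1. The first singular time.} Let $E=\int m(0)$. Apply Proposition \ref{prop:loc} repeatedly, each time with a radius at least half the supremum of the allowed radii. This gives a solution on an interval $[0,T)$. If $T=\infty$, the construction is complete.

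If $T<\infty$, the radii tend to zero. Theorem \ref{thm:flux} applies, and the sum in \eqref{eq:atoms} is not empty. Indeed, otherwise the limit measure has no atoms, and one fixed radius is allowed for all $t$ near $T$. By Lemma \ref{lem:heat}, $\theta(t)$ has a limit $\theta(T^-)$ in $L^1$.

\textbf{Step 2. Continuation.} By Lemma \ref{lem:meas} we can restart from $(u,d)(T)$ and
\[
\theta(T)=\theta(T^-)\,dx+4\pi\sum_jk_j\delta_{x_j}.
\]
For $t>T$ the temperature is again continuous in $L^1$, by the uniqueness and continuity in Lemma \ref{lem:heat}. So Step 1 can be repeated. The mechanical energy is nonincreasing, and it drops by $4\pi\sum k_j$ at each singular time. Hence there are finitely many singular points, $4\pi\sum_jk_j\le E$, and the solution is global.

The pair $(u,d)$ is weakly continuous in time, so \eqref{eq:u} and \eqref{eq:d} hold across the singular times. The jumps of $\theta$ produce the source $\mathfrak q$. The flux $F$ is integrable by \eqref{eq:flux}. Therefore \eqref{eq:bal} and \eqref{eq:atoms} give
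\[
m_t+\dv F=-\Gamma-\mathfrak q\qquad\text{in }\mathcal D'(\T\times(0,\infty)).
\]
Adding the heat equation proves (ii).

\textbf{Step 3. The entropy.} Between singular times, \eqref{eq:ent} follows from Lemma \ref{lem:heat}. After a singular time $T$, write $\theta=\theta^1+\theta^2$. Here $\theta^1$ has the data $\theta(T^-)$ and $\Gamma$, and $\theta^2\ge0$ has only the Dirac masses as data.

As $t\downarrow T$, $\theta^1(t)\to\theta(T^-)$ in $L^1$. The function $\theta^2(t)$ is bounded in $L^1$ and tends to zero in $L^1$ away from the points $x_j$. By H\"older's inequality, $\int(\theta^2(t))^\alpha\to0$ for $0<\alpha<1$. As $\theta^1\ge\underline\theta$, it follows that $H(\theta(t))$ is continuous in $L^1$ at $T$. The right side of \eqref{eq:ent} is nonnegative, so integration shows that it is integrable near $T$. Hence \eqref{eq:ent} holds across $T$, which proves (iii).
\end{proof}

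\section{The regularity away from the singular points}\label{sec:reg}

It remains to prove the H\"older continuity in Theorem \ref{thm:main}(i), and part (iv). Fix $z_0=(x_0,t_0)\in\mathcal O$. All arguments take place in a time slab $(a,b)\ni t_0$ with $a>0$ and $b-a\le1$. Functions inside convolutions are extended by zero to $t<a$. Constants may now depend on the solution and on $z_0$. We write $Q_r(z)=B_r(x)\times(t-r^2,t)$.

We shall use the following fact repeatedly. If a linear equation can be solved by the same Neumann series in two Lebesgue spaces, and the right side lies in both, then so does the solution.

\begin{lemma}\label{lem:dreg}
$\nabla d\in L^p_{\rm loc}(\mathcal O)$ for all $p<\infty$, and $d\in C^{\beta,\beta/2}_{\rm loc}(\mathcal O)$ for all $\beta<1$.
\end{lemma}

\begin{proof}
By \eqref{eq:atoms}, the energy in a small ball about $x_0$ is small for all $t$ near $t_0$. Lemma \ref{lem:eps} shows that $\nabla d\in L^4$ near $z_0$. Let $\zeta$ be a cut-off supported in a small neighbourhood $U$ of $z_0$, and let $\mathcal K$ be the heat kernel. Since $d\cdot\partial_jd=0$, the field $X=\nabla(\zeta d)$ satisfies
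\[
X=\nabla\mathcal K*\big(1_U(-u\cdot X+(\nabla d:X)d)+g\big),\qquad g\in L^4 .
\]
For given $p$ and small $U$, \eqref{eq:hls} shows that the linear part is a contraction in $L^4$ and in $L^p$. So $X\in L^p$. As $u\in L^4$, it follows that $d_t,\nabla^2d\in L^p_{\rm loc}(\mathcal O)$ for $p<4$. Sobolev embedding gives the H\"older continuity.
\end{proof}

For a constant $\nu\in[\underline\mu,\overline\mu]$, let $O_\nu$ be the periodic Oseen kernel with viscosity $\nu$. It vanishes for $t<0$, and $|\nabla^kO_\nu(z)|\ls|z|^{-2-k}$ for $t\le1$. The operator $Y\mapsto\nabla O_\nu*\dv Y$ is bounded on $L^p$ for $1<p<\infty$. Define
\[
\mathcal L_\nu X=\nabla O_\nu*\dv\big[(\mu(\theta)-\nu)(X+X^T)\big].
\]
Duhamel's formula gives
\begin{equation}\label{eq:rep}
\nabla u=\mathcal L_\nu\nabla u-\nabla O_\nu*(u\cdot\nabla u)+f_\nu ,
\end{equation}
where $f_\nu$ contains the contributions of $u(a)$ and $\Phi$. By Lemma \ref{lem:dreg} and the kernel bound, $f_\nu\in L^p$ near $z_0$ for every $p<\infty$, uniformly in $\nu$.

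The energy estimate for the Stokes system shows that the symmetric part of $\mathcal L_{\overline\mu}X$ has $L^2$ norm at most $1-\underline\mu/\overline\mu$ times that of the symmetric part of $X$. As in Meyers' argument \cite{Mey}, interpolation shows that $I-\mathcal L_{\overline\mu}$ is invertible by a Neumann series on $L^p$, for $2\le p\le p_0$ and some $p_0\in(2,4)$.

Multiplying \eqref{eq:rep} by a cut-off $\zeta$ supported in $U$, we get
\begin{equation}\label{eq:rep2}
\zeta\nabla u-\mathcal L_\nu(\zeta\nabla u)+\nabla O_\nu*(1_Uu\cdot\zeta\nabla u)=[\zeta,\mathcal L_\nu]\nabla u-[\zeta,\nabla O_\nu*](u\cdot\nabla u)+\zeta f_\nu .
\end{equation}
The two commutators have kernels $O(|z|^{-3})$ and $O(|z|^{-2})$, so the right side lies in $L^4$. Taking $\nu=\overline\mu$ and $U$ small, and using \eqref{eq:hls}, we find $\nabla u\in L^{p_0}_{\rm loc}(\mathcal O)$. The Gagliardo--Nirenberg inequality gives $u\in L^{2p_0}_{\rm loc}(\mathcal O)$. By \eqref{eq:d} and Lemma \ref{lem:dreg},
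\begin{equation}\label{eq:p1}
u,\ \tau\in L^{p_1}_{\rm loc}(\mathcal O)\qquad\text{for some }p_1>4 .
\end{equation}

For $z$ near $z_0$ define
\begin{gather*}
\varphi_p(r)=r^{1-4/p}\|\nabla u\|_{L^p(Q_r(z))},\qquad\Psi(r)=\sup_{s\ge r}(r/s)^{1/2}\varphi_2(s),\\
\Theta(r)=\inf_c\,r^{-4}\int_{Q_r(z)}|\theta-c| .
\end{gather*}

\begin{lemma}\label{lem:decay}
There are $\kappa,\gamma,\delta\in(0,1)$ such that, for all $z$ near $z_0$ and all small $r$,
\begin{equation}\label{eq:Th}
\Theta(\kappa r)\le\tfrac12\Theta(r)+C\big(\Psi(r)^2+r^\gamma\big).
\end{equation}
If moreover
\begin{equation}\label{eq:vmo}
r^{-4}\int_{Q_r(z)}|\mu(\theta)-\nu|\le\delta\qquad\text{for some }\nu\in[\underline\mu,\overline\mu],
\end{equation}
then
\begin{equation}\label{eq:Psi}
\Psi(\kappa r)\le\tfrac12\big(\Psi(r)+r^{1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta_2$ be the solution of Lemma \ref{lem:heat} with zero initial value and source $\Gamma1_{Q_r}$. By \eqref{eq:p1},
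\[
r^{-4}\int_{Q_r}\theta_2\le r^{-2}\int_{Q_r}\Gamma\ls\Psi(r)^2+r^\gamma .
\]
The function $\theta_1=\theta-\theta_2$ is a limit of energy solutions of the homogeneous equation in $Q_r$, with drift in $L^{p_1}$, $p_1>4$. The De Giorgi--Nash--Moser estimates \cite{AS} bound its oscillation on $Q_{\kappa r}$ by $C\kappa^\gamma r^{-4}\int_{Q_r}|\theta_1-c|$. This gives \eqref{eq:Th} for all small $\kappa$, with $C$ depending on $\kappa$.

For \eqref{eq:Psi} we first prove a reverse H\"older inequality. Multiply \eqref{eq:rep}, with $\nu=\overline\mu$, by a cut-off $\zeta$ equal to one on $Q_s$ and supported in $Q_{2s}$. Only times up to that of $z$ are involved. The kernel of $[\zeta,\mathcal L_{\overline\mu}]$ at $(z',z'')$ is bounded by $C\min(1,|z'-z''|/s)|z'-z''|^{-4}$, and it vanishes unless $z'$ or $z''$ lies in $Q_{2s}$.

For sources in $Q_{4s}$, use Young's inequality from $L^{3/2}$ to $L^2$ for the commutator, and \eqref{eq:hls} for the convective term. On the dyadic shells outside $Q_{4s}$, use the pointwise kernel bounds. Use $f_\nu\in L^8$ for the last term. Inverting $I-\mathcal L_{\overline\mu}$ on $L^2$, we obtain
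\begin{equation}\label{eq:RH}
\varphi_2(s)\ls\sum_{j\ge0}2^{-j}\Big(\varphi_{3/2}(2^js)+\|u\|_{L^4(Q_{2^js})}\varphi_2(2^js)\Big)+s^{1/2}.
\end{equation}

Next use \eqref{eq:rep} with the $\nu$ of \eqref{eq:vmo}. The sources outside $Q_r$ contribute at most $C\Psi(r)/r$ pointwise on $Q_{r/2}$. Inside $Q_r$ we use \eqref{eq:hls} and $\|\mu(\theta)-\nu\|_{L^6(Q_r)}\ls\delta^{1/6}r^{2/3}$. For $\kappa r\le s\le r/2$ this gives
\[
\varphi_{3/2}(s)\ls\frac sr\Psi(r)+\kappa^{-2}\big(\delta^{1/6}+\|u\|_{L^4(Q_r)}\big)\Psi(r)+s^{1/2}.
\]
Take $\delta$ and $r$ so small that $\delta^{1/6}+\|u\|_{L^4(Q_r)}\le\kappa^3$. Then
\[
\varphi_{3/2}(s)\ls(s/r)^{1/2}\big(\Psi(r)+r^{1/2}\big)
\]
for $\kappa r\le s\le r/2$. For $s\ge r/2$ the same bound follows from H\"older's inequality.

Insert this in \eqref{eq:RH}. In the convective terms use $\varphi_2(s')\le\kappa^{-1}\Psi(r)$ for $\kappa r\le s'\le r$, and the definition of $\Psi$ for $s'>r$. It follows that $\varphi_2(s)$ obeys the same bound for $s\ge\kappa r$, with a constant independent of $\kappa$. Thus $\Psi(\kappa r)\le C\kappa^{1/2}(\Psi(r)+r^{1/2})$, and we choose $\kappa$ small.
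\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
\mbox{}

\textbf{Step 1. Condition \eqref{eq:vmo} holds at $z_0$ for all small $r$.} Let $\iota(r)$ be the essential infimum of $\theta$ on $Q_r(z_0)$. As $r\downarrow0$, it increases to some $\iota_0\in[\underline\theta,\infty]$. If $\iota_0=\infty$, then $\mu(\theta)$ is uniformly close to $\lim_{s\to\infty}\mu(s)$ on small cylinders, and we are done.

Suppose that $\iota_0<\infty$. By the approximation in Lemma \ref{lem:heat}, the function $\min(\theta,\iota_0+1)-\iota(2r)$ is a nonnegative energy supersolution in $Q_{2r}(z_0)$. Fix $\eta>0$. By \eqref{eq:p1} the weak Harnack inequality \cite{Tr} applies. It bounds the mean of this function over $B_r(x_0)\times(t_0-r^2,t_0-\eta r^2)$ by $C_\eta$ times its infimum over $Q_{\eta r/2}(z_0)$. That infimum is at most $\iota_0-\iota(2r)$, which tends to zero. As $\eta$ is arbitrary, $\theta\to\iota_0$ in measure, relative to $|Q_r|$. So \eqref{eq:vmo} holds with $\nu=\mu(\iota_0)$.

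\textbf{Step 2. The temperature is H\"older continuous.} By Step 1 and Lemma \ref{lem:decay}, $\Psi(r)+\Theta(r)\to0$ at $z_0$ as $r\to0$. Since $\mu$ has a limit at infinity, it is uniformly continuous on $[\underline\theta,\infty)$. So there is $\ve_2>0$ such that $\Theta(r)\le\ve_2$ implies \eqref{eq:vmo}, at any $z$.

Fix $r$ such that $r$, $\Psi(r)$ and $\Theta(r)$ are very small at $z_0$. For fixed $r$ these quantities are continuous in $z$, so they are very small in a full neighbourhood of $z_0$. In this neighbourhood, induction with \eqref{eq:Th} and \eqref{eq:Psi} shows that $\Theta(\kappa^jr)\le\ve_2$ for all $j$, and that $\Theta(\kappa^jr)$ decays geometrically. By Campanato's criterion, $\theta$ is H\"older continuous near $z_0$.

\textbf{Step 3. Higher regularity.} Use \eqref{eq:rep2} with $\nu=\mu(\theta(z_0))$. For any given $p\in[2,\infty)$ and small $U$, both operators on the left have small $L^p$ norm on functions supported in $U$. The commutators on the right improve the reciprocal of the local integrability exponent of $\nabla u$ by $1/4$. Repeating the argument gives $\nabla u\in L^p_{\rm loc}(\mathcal O)$ for all $p<\infty$.

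The $L^p$ theory of the heat equation then gives $d,\theta\in W^{2,1}_{p,\rm loc}(\mathcal O)$ for all $p<\infty$. So $\nabla d$ and $\nabla\theta$ are locally H\"older continuous. So is $u$, by interpolation between $\nabla u\in L^p_{\rm loc}$ and $u\in C^{1/2}_tW^{-1,3/2}$.

Finally let $\mu\in C^\infty$, and consider a time interval without singular times. Suppose that $\nabla^ku$, $\nabla^{k+1}d$ and $\nabla^{k+1}\theta$ belong to every $L^p$, locally in time. We have just proved this for $k=1$. Each spatial derivative of $u$ of order $k$ solves the Stokes system with viscosity $\mu(\theta)$ and a force $\dv g$, where $g$ belongs to every $L^p$. Difference quotients give $\nabla^{k+1}u\in L^2$, and the localization above gives $\nabla^{k+1}u\in L^p$ for all $p$. The equations for $d$ and $\theta$ then give $\nabla^{k+2}d,\nabla^{k+2}\theta\in L^p$ for all $p$. By induction all spatial derivatives are controlled, and the time derivatives follow from the equations.
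\end{proof}

\end{document}
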